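\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{TheoremA}{Theorem A}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Irr}{\operatorname{Irr}}
\numberwithin{equation}{section}

\begin{document}
\title[Groups of central type of cube-free order]{Groups of central type of cube-free order:\\ a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginosar and Schnabel proved that for square-free $n$, the groups of central type of order $n^2$ are the semidirect products $(C_m\times C_m)\rtimes(C_k\times C_k)$ with $mk=n$ and an action of determinant one. Their proof invokes the solvability of groups of central type, which rests on the classification of finite simple groups. We give a short proof from textbook results. The structure is read off from the normalizers of the Sylow subgroups, and solvability is obtained on the way by counting involutions.
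\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
A description of the groups of central type of cube-free order was given by Y.~Ginosar and O.~Schnabel \cite{GS}. These groups govern the maximal connected gradings of $M_n(\C)$ for square-free $n$ (see \cite[\S1]{GS}). The purpose of this note is to simplify the proof of their description.

Recall that a 2-cocycle $f\in Z^2(G,\C^*)$ of a finite group $G$ defines a {\it twisted group algebra} $\C^fG$, with basis $\{u_g\}_{g\in G}$ and product $u_xu_y=f(x,y)u_{xy}$. By the theorems of Maschke and Wedderburn,
\begin{equation}\label{AW}
\C^fG\cong\bigoplus_{W\in\Irr(G,f)}\operatorname{End}_{\C}(W),
\end{equation}
where $W$ runs over the irreducible modules up to isomorphism. The cocycle is {\it non-degenerate} if there is only one summand, and a group which has such a cocycle is of {\it central type}. We prove the following result, which is \cite[Theorem A]{GS}.

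\begin{TheoremA}
Let $n$ be square-free. The following are equivalent for a group $G$ of order $n^2$.
\begin{enumerate}
\item $G$ is of central type.
\item There is a factorization $n=mk$ for which $G'\cong C_m\times C_m$ and
$$G\cong(C_m\times C_m)\rtimes(C_k\times C_k),$$
with $C_k\times C_k$ acting through $\SL_2(m)$.
\end{enumerate}
\end{TheoremA}

The proof in \cite[\S\S3.2--3.4]{GS} uses the solvability of groups of central type. This theorem is due to R.B.~Howlett and I.M.~Isaacs \cite{HI}, following R.A.~Liebler and J.E.~Yellen \cite{LY}, and depends on the classification of finite simple groups. The case of a 2-Sylow subgroup of order at most 16, which would suffice here, had been settled by Yellen \cite{Y}. From solvability, the argument of \cite{GS} passes through Hall's theorems, several lemmas on normal Hall subgroups and a study of the groups of order $p^2q^2$. It ends with an induction on the number of primes, in which the mutual actions of three Sylow subgroups are analyzed.

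The route taken here is more direct. The normalizer of a Sylow subgroup induces on it an abelian group of fixed-point-free automorphisms. The absence of fixed points makes $G'$ a Hall subgroup. Commutativity makes $G'$ centralize the Fitting subgroup, so that $G'$ is abelian if $G$ is solvable. These two observations replace the whole of the above analysis. Solvability itself comes down to excluding one configuration at the primes 2 and 3, which we do by computing a single trace (Proposition \ref{notperfect}). Thus no solvability theorem is quoted, not even the odd order theorem. For the converse we write down a cocycle.

Preliminaries are collected in \S\ref{prelim}, and Theorem A is proven in \S\ref{main}.

\section{Preliminaries}\label{prelim}
This section lists the results we quote and examines one Sylow subgroup at a time. From now on $G$ has order $n^2$ with $n$ square-free, and modules are finite-dimensional. For a prime $p\mid n$ we write $G_p$ for a $p$-Sylow subgroup of $G$. It has order $p^2$ and so is abelian.

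\subsection{Three textbook theorems}
Besides Sylow's theorems and the Frattini argument, we use the following facts about a finite group $H$ (see \cite[Theorems 7.4.3, 6.1.3 and 6.2.1]{Gor}).
\begin{itemize}
\item (Burnside) If a $p$-Sylow subgroup of $H$ is central in its normalizer, then $H$ has a normal $p$-complement, and $p\nmid|H'|$.
\item (Fitting) If $H$ is solvable, then the product $F(H)$ of its largest normal $p$-subgroups $O_p(H)$ contains its own centralizer.
\item (Schur--Zassenhaus) A normal Hall subgroup of $H$ has a complement.
\end{itemize}

\subsection{The alternating form}
Let $f\in Z^2(G,\C^*)$. For commuting $x,y\in G$ define a scalar $\alpha_f(x,y)=f(x,y)/f(y,x)$, so that
\begin{equation}\label{form}
u_xu_y=\alpha_f(x,y)\,u_yu_x.
\end{equation}
On an abelian subgroup, $\alpha_f$ is an alternating bicharacter. Conjugating \eqref{form} by $u_g$ shows that $\alpha_f(gxg^{-1},gyg^{-1})=\alpha_f(x,y)$.

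The next lemma and its corollary are known (see \cite{DJ} and \cite[\S\S3.2--3.3]{GS}). In our setting they have very short proofs.

\begin{lemma}\label{local}
Let $p\mid n$. The form $\alpha_f$ is nontrivial on $G_p$ if and only if $p$ divides the dimension of every $\C^fG$-module. In this case $G_p\cong C_p\times C_p$, and $N_G(G_p)$ acts on $G_p$ through $\SL_2(p)$.
\end{lemma}
\begin{proof}
If $\alpha_f$ is trivial on $G_p$, then $\C^fG_p$ is commutative and has a 1-dimensional module. The induced $\C^fG$-module has dimension $n^2/p^2$, which is prime to $p$.

Otherwise $G_p$ is not cyclic, so $G_p=\langle x,y\rangle\cong C_p\times C_p$, and $\xi=\alpha_f(x,y)$ has order $p$. Taking determinants in \eqref{form} on a module $W$ gives $\xi^{\dim W}=1$. An element of $N_G(G_p)$ which acts with determinant $\delta$ sends $(x,y)$ to a pair on which the form takes the value $\xi^{\delta}$. By invariance, $\delta=1$.
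\end{proof}

By \eqref{AW}, $f$ is non-degenerate exactly when $n$ divides the dimension of every $\C^fG$-module. Since $n$ is square-free, we obtain

\begin{corollary}\label{criterion}
The cocycle $f$ is non-degenerate if and only if $\alpha_f$ is nontrivial on $G_p$ for every prime $p\mid n$.
\end{corollary}

\subsection{Subgroups of $\SL_2(p)$}
The first part of the following lemma is also used in \cite[\S3.4]{GS}, as is an eigenvector argument related to the second part.

\begin{lemma}\label{linear}
Let $H\leq\SL_2(p)$ have order prime to $p$.
\begin{enumerate}
\item A nontrivial element of $H$ fixes no nonzero vector.
\item If the Sylow subgroups of $H$ are elementary abelian, then $H$ is abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An element of $\SL_2(p)$ with eigenvalue 1 is unipotent, so its order divides $p$.

(2) If $p=2$ then $|H|\leq3$, so let $p$ be odd. Diagonalize a Sylow subgroup $S$ of $H$ over $\overline{\mathbb F}_p$. If $S$ is not scalar, then it has exactly two invariant lines, and $N_H(S)$ permutes them. An element interchanging the lines has trace 0 and determinant 1, hence order 4, which is excluded. So either $S$ is scalar or $N_H(S)$ is diagonal. In both cases $S$ is central in $N_H(S)$. Burnside's theorem, applied to every $S$, gives $H'=1$.
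\end{proof}

\section{Groups of central type of cube-free order}\label{main}
In \S\ref{hallsec} we show that the commutator subgroup of a group of central type of order $n^2$ is a Hall subgroup, and in \S\ref{invsec} that it is proper when $n>1$. Theorem A is deduced in \S\ref{proofA}.

\subsection{The commutator subgroup}\label{hallsec}
Let $f\in Z^2(G,\C^*)$ be non-degenerate. For $p\mid n$ put
$$A_p:=N_G(G_p)/C_G(G_p).$$
By Corollary \ref{criterion} and Lemma \ref{local}, $A_p\leq\SL_2(p)$, and the Sylow subgroups of $G$, hence those of $A_p$, are elementary abelian. The order of $A_p$ is prime to $p$ because $G_p\leq C_G(G_p)$. Thus both parts of Lemma \ref{linear} apply to $A_p$.

\begin{lemma}\label{hall}
If $G$ is of central type, then $G'$ is a Hall subgroup of $G$ and is of central type.
\end{lemma}
\begin{proof}
If $A_p=1$, then $p\nmid|G'|$ by Burnside's theorem. Otherwise let $g\in N_G(G_p)$ act nontrivially. By Lemma \ref{linear}(1), the endomorphism $x\mapsto gxg^{-1}x^{-1}$ of $G_p$ is injective, hence onto, and so $G_p\leq G'$. Therefore $G'$ is a Hall subgroup. By Corollary \ref{criterion}, the restriction of $f$ to $G'$ is non-degenerate.
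\end{proof}

\subsection{Counting involutions}\label{invsec}
The trace computation below is an instance of Frobenius' formula for products of conjugacy classes. Its use for involutions is classical (see \cite{BF}). The point here is to apply it to the cocycle $f^2$, which is degenerate at the prime 2 only.

\begin{proposition}\label{notperfect}
If $G\neq1$ is of central type, then $G'\neq G$.
\end{proposition}
\begin{proof}
Suppose that $G'=G$. By Burnside's theorem, $A_p\neq1$ for all $p\mid n$. Let $p$ be the smallest of these primes. A prime divisor of $|A_p|$ is larger than $p$ and divides $|\SL_2(p)|=(p-1)p(p+1)$. This forces $p=2$ and $|A_2|=3$. Thus $V:=G_2$ is a four-group, all the involutions of $G$ are conjugate, and $3\mid n$. The order of $A_3$ divides 8, so $A_3$ contains an involution, which is $-1$ by Lemma \ref{linear}(1). Hence every element of order 3 in $G$ is conjugate to its inverse.

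Let $a$ be the number of involutions in $G$, and let $b:=[G:C_G(V)]$. Since $a=[G:C_G(t)]$ for $1\neq t\in V$, we have $a\mid b$, and both numbers are odd. An ordered pair of distinct involutions of $V$ has exactly $b$ conjugates, so
\begin{equation}\label{ineq}
b<a^2.
\end{equation}
We show that $b$ is a square and that $a$ is square-free. Then $a^2\mid b$, contrary to \eqref{ineq}.

\smallskip
{\it The number $b$ is a square.} It suffices to show that if $x\in C_G(V)$ has odd prime order $q$, then $q^2$ divides $|C_G(V)|$. The group $C:=C_G(x)$ contains $V$ and so has odd index in $G$. Therefore $q\neq3$, since otherwise $C$ would have index 2 in $N_G(\langle x\rangle)$. Choose $G_q$ containing $x$, so that $G_q\leq C$. The group $N_C(G_q)$ fixes $x$, and hence centralizes $G_q$ by Lemma \ref{linear}(1). By Burnside's theorem, $C$ has a normal $q$-complement $L$. As $V$ is a Sylow subgroup of $L$, the Frattini argument gives $C=L\,N_C(V)$. So $q^2$ divides $|N_G(V)|=3|C_G(V)|$, as required.

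\smallskip
{\it The number $a$ is square-free.} Identify $\C^fG$ with $M_n(\C)$, and rescale the $u_g$ so that $u_1=1$ and $\det u_g=1$ for all $g$. Then $f^n=1$, so the cocycle $h:=f^2$ takes values in the group $\mu\leq\C^*$ of odd order $n/2$. The form $\alpha_h=\alpha_f^2$ is nontrivial on $G_q$ for every odd prime $q\mid n$. By Lemma \ref{local}, the dimension $d_W$ of any $W\in\Irr(G,h)$ is a multiple of $n/2$. Since $d_W\leq n$ by \eqref{AW}, it follows that
\begin{equation}\label{degree}
d_W\mid n.
\end{equation}

The $\mu$-multiples of the basis elements of $\C^hG$ form a group $\widehat G$, which is a central extension of $G$ by $\mu$. As $|\mu|$ is odd, each involution $t\in G$ has a unique preimage $\hat t\in\widehat G$ of order 2, and these preimages form one conjugacy class. Their sum $T$ is central in $\C^hG$. By Schur's lemma it acts on $W\in\Irr(G,h)$ as the scalar $ac_W/d_W$, where $c_W$ is the common trace of the $\hat t$ on $W$. Note that $c_W\in\Z$, because $\hat t^{\,2}=1$.

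Three involutions $r,s,t\in G$ satisfy $rst=1$ exactly when $\{1,r,s,t\}$ is a 2-Sylow subgroup. There are thus $6[G:N_G(V)]=2b$ such ordered triples. For each of them $\hat r\hat s\hat t=1$, since a 2-Sylow subgroup of the preimage of $\{1,r,s,t\}$ maps isomorphically onto it. For all other triples, $\hat r\hat s\hat t$ has trace 0 on the regular module $\C^hG$. This module contains each $W$ with multiplicity $d_W$, so the trace of $T^3$ on it is
\begin{equation}\label{trace}
2bn^2=\sum_{W}d_W^2\Big(\frac{ac_W}{d_W}\Big)^3=a^3\sum_W\frac{c_W^3}{d_W}.
\end{equation}
By \eqref{degree} and \eqref{trace}, $a^3$ divides $2bn^3$, which divides $2n^5$. No sixth power of an odd prime divides $2n^5$, and hence the odd number $a$ is square-free.
\end{proof}

\begin{example}
The identity \eqref{trace} needs only that $f$ is non-degenerate and $|A_2|=3$, so it can be checked on $G=\operatorname{Alt}(4)\times C_3$. Here $n=6$ and $a=b=3$. There are four modules $W$, all of dimension 3, with $c_W=3,-1,-1,-1$. Both sides equal 216.
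\end{example}

\subsection{Proof of Theorem A}\label{proofA}
$(1)\Rightarrow(2)$. By Lemma \ref{hall} and Proposition \ref{notperfect}, applied along the derived series, $G$ is solvable. Each $O_p(G)$ is either cyclic or equal to $G_p$. In the first case its automorphism group is abelian. In the second case $G$ acts on it through $A_p$, which is abelian by Lemma \ref{linear}(2). Hence $G'$ centralizes the abelian group $F(G)=\prod_pO_p(G)$, and Fitting's theorem gives $G'\leq F(G)$.

So $G'$ is an abelian normal Hall subgroup. By the Schur--Zassenhaus theorem $G=G'\rtimes K$, where $K\cong G/G'$ is also an abelian Hall subgroup. Since $G_p\cong C_p\times C_p$ for all $p\mid n$, we get $G'\cong C_m\times C_m$ and $K\cong C_k\times C_k$ with $mk=n$. By Lemma \ref{local}, each element of $K$ acts on $G'$ with determinant 1 modulo every prime factor of $m$, hence modulo $m$.

\smallskip
$(2)\Rightarrow(1)$. Write $G=M\rtimes K$ with $M=(\Z/m)^2$ and $K=(\Z/k)^2$. For $d\in\{m,k\}$ let $\xi_d$ be a primitive $d$-th root of unity, and consider the bicharacter $\beta_d(x,y):=\xi_d^{x_1y_2}$ of $(\Z/d)^2$. Then
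$$\beta(x,y):=\prod_{\sigma\in K}\beta_m(\sigma x,\sigma y)$$
is a $K$-invariant bicharacter of $M$. Put
$$f\big((x,\sigma),(y,\tau)\big):=\beta(x,\sigma y)\,\beta_k(\sigma,\tau).$$
The second factor is a bicharacter of $G$, hence a cocycle. So is the first factor a cocycle: at the triple $(x,\sigma),(y,\tau),(z,\rho)$, both sides of its cocycle identity equal $\beta(x,\sigma y)\beta(x,\sigma\tau z)\beta(y,\tau z)$. Since $K$ acts with determinant 1,
$$\alpha_f(x,y)=\xi_m^{\,k^2\det(x,y)}\quad(x,y\in M),\qquad
\alpha_f(\sigma,\tau)=\xi_k^{\,\det(\sigma,\tau)}\quad(\sigma,\tau\in K).$$
For a prime $p\mid m$, the elements $(m/p,0)$ and $(0,m/p)$ of the $p$-Sylow subgroup of $M$ give the exponent $k^2(m/p)^2$, which is prime to $p$. For $p\mid k$, the analogous elements of $K$ give the exponent $(k/p)^2$, again prime to $p$. Thus $\alpha_f$ is nontrivial on $G_p$ for every $p\mid n$, and $f$ is non-degenerate by Corollary \ref{criterion}.\qed

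\end{document}
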